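\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\s}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pp}{\boldsymbol{P}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Poisson boundaries of free semigroups]{Poisson boundaries of free semigroups\\ by a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Forghani and Tiozzo: the Poisson boundary of a random walk on a free semigroup is the space of infinite words, provided that the entropy, the logarithmic moment, or some logarithmic $w$--moment is finite. The entropy theory of conditional random walks is replaced by the Azuma--Hoeffding inequality and a union bound. One argument covers all three cases, under a weaker hypothesis.
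\end{abstract}

\maketitle

\section{Introduction}

The Poisson boundary of a random walk is the measure space that represents its bounded harmonic functions. It originates in work of Blackwell \cite{Bl} and Feller \cite{Fe} on Markov chains, and of Furstenberg \cite{Fu} on groups. When the walk converges to a geometric boundary, one wants to know whether that boundary, with the law of the limit point, is the whole Poisson boundary. An early positive answer was given by Dynkin--Maljutov \cite{DM} for nearest neighbor walks on free groups.

Most later answers rest on the entropy theory of Kaimanovich--Vershik \cite{KV} and Derriennic \cite{De}, in the conditional form due to Kaimanovich \cite{K}. By his criterion, for a walk of \emph{finite entropy} it is enough to locate the position at time $n$, given the limit point, in a set of subexponential size. Lyons--Peres \cite[Section 2]{LP} showed that locating the position at some time $m\geq n$ is enough. Conditional entropy is also the method by which Chawla--Forghani--Frisch--Tiozzo \cite{CFFT} treat walks of finite entropy on hyperbolic groups.

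On a \emph{free semigroup} the natural candidate is the space of infinite words. Some hypothesis is needed: Chawla--Frisch \cite[Section 2]{CF} construct a walk on the free group whose Poisson boundary is larger than the geometric one, and point out that their construction adapts to the free semigroup. However, Forghani and Tiozzo showed that the entropy need not be finite. For a non-empty word $w$, let $|g|_w$ be the number of occurrences of $w$ in $g$, plus the length of $w$. Their main result is as follows.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{FT}}]\label{T:FT}
Let $\s$ be a free semigroup of finite or countable rank, and $\mu$ a generating probability measure on $\s$. Assume one of the following:
\begin{enumerate}
\item finite entropy: $-\sum_g\mu(g)\log\mu(g)<\infty$;
\item finite logarithmic moment: $\sum_{g\neq e}\mu(g)\log|g|<\infty$;
\item finite logarithmic $w$--moment: $\sum_g\mu(g)\log|g|_w<\infty$ for some non-empty word $w$.
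\end{enumerate}
Then the space $\p\s$ of infinite words, with the hitting measure $\la$, is the Poisson boundary of $(\s,\mu)$.
\end{theorem}

Case (2) is attributed in \cite{FT} to earlier work of Forghani and Kaimanovich. The proof in \cite{FT} goes through conditional random walks and Martin boundary theory, the entropy criterion of Kaimanovich--Sobieczky \cite{KS} for walks along equivalence relations, and the vanishing of asymptotic entropy on abelian groups. In case (3) it also transforms $\mu$ by a stopping time, and shows that the transformation preserves both the Poisson boundary and the moment condition.

The proof given here uses none of these. It needs only the martingale convergence theorem, the weak law of large numbers, and the Azuma--Hoeffding inequality, whose short proof we include.

To explain the idea, consider a gambler who knows the limit word $\xi$ and bets on the successive increments, at odds which are fair given $\xi$. If the limit of some bounded harmonic function were not determined by $\xi$, then a tip revealing one distant position of the walk would earn the gambler a profit of order $n$ in $n$ rounds. But the gambler can list subexponentially many candidates for that tip in advance. Each candidate gives a fair strategy, for which such a profit is exponentially unlikely. By a union bound, the true tip cannot be profitable either.

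The argument proves a little more. For a word $w$, possibly empty, define the \emph{$w$--count} $N_w(g)$ as the number of non-empty prefixes of $g$ which end with $w$. Thus $N_e(g)=|g|$ for the empty word $e$, while $N_w(g)=|g|_w-|w|$ for $w\neq e$.

\begin{theorem}\label{T:main}
Let $\mu$ be a generating probability measure on a free semigroup $\s$ of finite or countable rank. If, for some $w\in\s$, the image of $\mu$ under $N_w$ has finite entropy, then $(\p\s,\la)$ is the Poisson boundary of $(\s,\mu)$.
\end{theorem}

Each hypothesis of Theorem \ref{T:FT} implies this one, and the case $w=e$ is \cite[Theorem 5.3]{FT}. The next example is covered by neither of those results.

\begin{example}
In $\s=\langle a,b\rangle$, let $u_k$ be a concatenation of all the words of length $k$, and let $v_k=u_k^{2^k}$. Take a probability vector $(c_k)_{k\geq1}$ with positive entries and infinite entropy, and set
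$$
\mu=\frac13\,\delta_b+\frac13\sum_{k\geq1}c_k\,\delta_{a^k}+\frac13\sum_{k\geq1}\frac{\delta_{v_k}}{k(k+1)}.
$$
Because of the powers of $a$, both $\mu$ and the law of the length have infinite entropy. Since $N_w(v_k)\geq2^k$ for $k\geq|w|$, all the moments in Theorem \ref{T:FT} are infinite. On the other hand, $N_b$ vanishes on the powers of $a$, and the weights $\frac1{k(k+1)}$ have finite entropy. So Theorem \ref{T:main} applies with $w=b$.
\end{example}

Several ingredients are borrowed. The idea of locating the walk on its limit word by its length, or by counting occurrences of $w$, is from \cite{FT}. The statement of Proposition \ref{P:crit} is modeled on the criteria of \cite{K,LP}; it drops their assumption of finite entropy, but asks for probability tending to one where they ask for probability bounded below. Lemma \ref{L:count} combines a standard truncation with Shannon's typical sets \cite{Sh}. Controlling a data-dependent choice by concentration and a union bound is a familiar device in statistics. The contribution of this paper is to use that device in place of conditional entropy.

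\subsection{Structure of the paper}
Section \ref{S:not} fixes notation and proves two standard lemmas. The gambling argument is carried out in Section \ref{S:crit}. In Section \ref{S:count} we list the candidates, and deduce Theorems \ref{T:main} and \ref{T:FT}.

\section{Notation and background material}\label{S:not}

Throughout, $\N=\{0,1,2,\dots\}$, and $\s$ is the semigroup of finite words, including the empty word $e$, over a non-empty finite or countable alphabet. The space $\p\s$ of infinite words carries the product $\sigma$--algebra. If $y=xz$ we write $x^{-1}y:=z$; if $x$ is not a prefix of $y$, we set $x^{-1}y:=e$. The entropy of a probability measure $p$ on a countable set is $H(p):=-\sum_jp(j)\log p(j)$.

Let $\mu$ be a probability measure on $\s$ which is \emph{generating}: every $x\in\s$ satisfies $\mu^{\star k}(x)>0$ for some $k\geq0$. We work on the space of sequences of increments $(g_n)_{n\geq1}$, which under $\pp$ are independent with law $\mu$. Expectation is denoted by $E$, and the shift $(g_n)\mapsto(g_{n+1})$, which preserves $\pp$, by $U$. The random walk is given by $x_0:=e$ and $x_n:=g_1\cdots g_n$. Since $\mu(e)<1$, the concatenation
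$$
\xi:=g_1g_2g_3\cdots
$$
is almost surely an infinite word, the \emph{limit} of the walk. Its law is the \emph{hitting measure} $\la$. Note that
\begin{equation}\label{E:shift}
\xi=x_n\,(\xi\circ U^n),\qquad x_n^{-1}x_m=x_{m-n}\circ U^n\quad\text{for }m\geq n.
\end{equation}

\subsection{Poisson boundary}
Let $\pp_x$ be the law of the path $(xx_n)_{n\geq0}$. A measurable set of paths is \emph{invariant} if membership in it is unaffected by deleting the first term of a path. The \emph{Poisson boundary} is the quotient of the path space defined by the invariant sets, with the image of $\pp_e$.

The limit of a path does not depend on its first term, and is equivariant under left multiplication. Hence $(\p\s,\la)$ is a quotient of the Poisson boundary. It \emph{is} the Poisson boundary if every invariant set agrees, up to a $\pp_e$--null set, with an event determined by the limit. The choice of starting point is immaterial: invariant sets satisfy $\pp_e(A)\geq\mu^{\star k}(x)\pp_x(A)$, so those which are $\pp_e$--null are null for every $\pp_x$.

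\subsection{Harmonic functions}
A bounded function $f:\s\to\mathbb{R}$ is \emph{harmonic} if $f(x)=\sum_g\mu(g)f(xg)$ for all $x$. In this case $f(x_n)$ is a bounded martingale, so it converges almost surely.

\begin{lemma}\label{L:harm}
Suppose that for every harmonic $f$ with $|f|\leq1$, the limit $F=\lim_nf(x_n)$ satisfies $F=E(F\mid\xi)$ almost surely. Then $(\p\s,\la)$ is the Poisson boundary.
\end{lemma}

\begin{proof}
Let $A$ be invariant, and set $f(x):=\pp_x(A)$. By the Markov property, $f$ is harmonic and $f(x_n)=\pp_e(A\mid x_0,\dots,x_n)$. This martingale converges to $\one_A$, so $\one_A$ is almost surely a function of $\xi$.
\end{proof}

\subsection{Concentration of martingales}

\begin{lemma}[Azuma \cite{Az}, Hoeffding \cite{Ho}]\label{L:azuma}
Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_n$ be $\sigma$--algebras. Let $M=X_0+\dots+X_{n-1}$, where $X_i$ is $\mathcal F_{i+1}$--measurable, $|X_i|\leq1$, and $E(X_i\mid\mathcal F_i)=0$. Then for every $t>0$,
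$$
\pp(|M|\geq tn)\leq2\exp(-t^2n/2).
$$
\end{lemma}

\begin{proof}
By convexity, $\exp(tX_i)\leq\cosh t+X_i\sinh t$. Conditioning successively gives $E(\exp(tM))\leq(\cosh t)^n\leq\exp(t^2n/2)$, and the same holds for $-M$. Now apply Markov's inequality at the level $\exp(t^2n)$.
\end{proof}

\section{A criterion: subexponentially many candidates}\label{S:crit}

In this section no assumption is made on the entropy or the moments of $\mu$. The words $y_j(\xi)$ below are the gambler's candidates.

\begin{proposition}\label{P:crit}
Let $y_j:\p\s\to\s$, for $j\in\N$, be measurable maps. Suppose that for every $\eps>0$ there are non-random sets $J_n\subseteq\N$, with $|J_n|\leq\exp(\eps n)$ for all large $n$, such that the events
$$
A_n:=\{x_m=y_j(\xi)\textup{ for some }m\geq n\textup{ and some }j\in J_n\}
$$
satisfy $\pp(A_n)\to1$. Then $(\p\s,\la)$ is the Poisson boundary of $(\s,\mu)$.
\end{proposition}

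\begin{proof}
Let $f$ and $F$ be as in Lemma \ref{L:harm}. Fix $k\geq1$ and an event $B\in\sigma(g_1,\dots,g_k)$, and set
$$
D:=\one_B-\pp(B\mid\xi).
$$
Then $|D|\leq1$ and $E(D\mid\xi)=0$. It suffices to prove that $E(DF)=0$. Indeed,
$$
E(DF)=E\big(\one_B\,(F-E(F\mid\xi))\big),
$$
and the events $B$, as $k$ varies, form an algebra which generates all events. So it will follow that $F=E(F\mid\xi)$.

Fix $t>0$, and take the sets $J_n$ corresponding to $\eps=t^2/(4k)$. Write $T:=U^k$ and $D_i:=D\circ T^i$. For large $n$, we compare the sums
$$
S:=\sum_{i=0}^{n-1}D_i\cdot(F\circ T^i)
\qquad\text{and}\qquad
M_j:=\sum_{i=0}^{n-1}D_i\cdot f\big(x_{ki}^{-1}y_j(\xi)\big).
$$
Note that $|S|\leq n$, and $E(S)=nE(DF)$ because $T$ preserves $\pp$.

\smallskip
\emph{Step 1: all the $M_j$ with $j\in J_{kn}$ are small.} Consider the increasing $\sigma$--algebras
$$
\mathcal F_i:=\sigma(g_1,\dots,g_{ki},\,\xi)=\sigma(g_1,\dots,g_{ki},\,\xi\circ T^i).
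$$
The two descriptions agree because, by \eqref{E:shift}, one passes between $\xi$ and $\xi\circ T^i$ by deleting or adding the prefix $x_{ki}$. The variable $D_i$ is a function of $g_{ki+1},\dots,g_{ki+k}$ and $\xi\circ T^i$, so it is $\mathcal F_{i+1}$--measurable. The pair $(D_i,\xi\circ T^i)$ is independent of $(g_1,\dots,g_{ki})$, so
$$
E(D_i\mid\mathcal F_i)=E(D_i\mid\xi\circ T^i)=E(D\mid\xi)\circ T^i=0.
$$
The factor $f(x_{ki}^{-1}y_j(\xi))$ is $\mathcal F_i$--measurable and lies in $[-1,1]$. Hence Lemma \ref{L:azuma} applies to each $M_j$. Since $|J_{kn}|\leq\exp(t^2n/4)$, a union bound gives
\begin{equation}\label{E:union}
\pp\big(|M_j|\geq tn\text{ for some }j\in J_{kn}\big)\leq2\exp(-t^2n/4).
\end{equation}

\smallskip
\emph{Step 2: one of them is close to $S$.} Set
$$
\Delta_r:=\sup_{m\geq r}|f(x_m)-F|,\qquad R:=\sum_{i=0}^{n-1}\Delta_{n-i}\circ T^i.
$$
By bounded convergence $E(\Delta_r)\to0$, so $E(R)=\sum_{r=1}^nE(\Delta_r)=o(n)$. On the event $A_{kn}$ there are $j\in J_{kn}$ and $m\geq kn$ with $y_j(\xi)=x_m$. For these, \eqref{E:shift} gives $x_{ki}^{-1}y_j(\xi)=x_{m-ki}\circ T^i$, where $m-ki\geq n-i$. Comparing the two sums term by term, we get
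\begin{equation}\label{E:close}
|S-M_j|\leq R.
\end{equation}

\smallskip
By \eqref{E:close}, we have $|S|\leq tn+R$ whenever $A_{kn}$ occurs and the event in \eqref{E:union} does not. In all other cases we use $|S|\leq n$. Therefore
$$
|E(DF)|\leq\frac{E(|S|)}n\leq t+\frac{E(R)}n+\pp(A_{kn}^c)+2\exp(-t^2n/4).
$$
Letting $n\to\infty$ and then $t\to0$ yields $E(DF)=0$.
\end{proof}

\section{Random walks whose $w$--count has finite entropy}\label{S:count}

\subsection{The $w$--count}
Fix $w\in\s$, write $N:=N_w$, and let $p$ be the law of $N(g_1)$. The count is additive up to a bounded error per step:
\begin{equation}\label{E:add}
0\leq N(x_m)-\sum_{i=1}^mN(g_i)\leq m|w|.
\end{equation}
Indeed, each non-empty prefix of $x_m$ is uniquely of the form $x_{i-1}u$, with $1\leq i\leq m$ and $u$ a non-empty prefix of $g_i$. If $u$ ends with $w$, then so does $x_{i-1}u$. The converse can fail only if $|u|<|w|$, hence for at most $|w|$ choices of $u$ for each $i$.

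\begin{lemma}\label{L:count}
If $H(p)<\infty$, then for every $\eps>0$ there are sets $J_n\subseteq\N$, with $|J_n|\leq\exp(\eps n)$ for all large $n$, such that
$$
\pp\big(N(x_m)\in J_n\textup{ for all }1\leq m\leq2n\big)\to1.
$$
\end{lemma}

\begin{proof}
Given $K\in\N$, let $Z_i:=N(g_i)$ if $N(g_i)>K$, and $Z_i:=0$ otherwise. The law $q$ of $Z_i$ has entropy
$$
H(q)=-q(0)\log q(0)-\sum_{j>K}p(j)\log p(j),
$$
which tends to $0$ as $K\to\infty$. Fix $K$ such that $H(q)<\eps/3$, and let
$$
V_n:=\big\{z\in\N^{2n}\ :\ q(z_1)\cdots q(z_{2n})\geq\exp(-2\eps n/3)\big\}.
$$
These products sum to at most $1$, so $|V_n|\leq\exp(2\eps n/3)$. The weak law of large numbers for the variables $-\log q(Z_i)$, whose mean is $H(q)$, shows that $(Z_1,\dots,Z_{2n})\in V_n$ with probability tending to $1$. When this happens, \eqref{E:add} places every $N(x_m)$ with $1\leq m\leq2n$ in the set of integers
$$
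J_n:=\big\{z_1+\dots+z_m+r\ :\ z\in V_n,\ 1\leq m\leq2n,\ 0\leq r\leq2n(K+|w|)\big\}.
$$
This set has $O(n^2)\,|V_n|$ elements, which is at most $\exp(\eps n)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $y_j(\xi)$ be the $j^{th}$ shortest non-empty prefix of $\xi$ which ends with $w$, and let $y_j(\xi):=e$ if $j=0$ or if there is no such prefix. Since $x_m$ is a prefix of $\xi$,
$$
x_m=y_{N(x_m)}(\xi)\qquad\text{whenever $x_m$ ends with $w$.}
$$
With probability tending to $1$, some $x_m$ with $n\leq m\leq2n$ does end with $w$. This is trivial if $w=e$. Otherwise, choose $\ell\geq1$ with $\mu^{\star\ell}(w)>0$. The increments $g_{n+1},\dots,g_{2n}$ contain $\lfloor n/\ell\rfloor$ disjoint blocks of $\ell$ consecutive terms, and each block independently has product $w$ with probability $\mu^{\star\ell}(w)$.

Hence the sets $J_n$ of Lemma \ref{L:count} satisfy $\pp(A_n)\to1$, and Proposition \ref{P:crit} applies.
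\end{proof}

\subsection{Entropy and logarithmic moments}

\begin{proof}[Proof of Theorem \ref{T:FT}]
Take $w=e$ in cases (1) and (2), and the given word $w$ in case (3). By Theorem \ref{T:main}, we only have to check that $H(p)<\infty$.

In case (1), we have $p(N(g))\geq\mu(g)$, so
$$
H(p)=-\sum_g\mu(g)\log p(N(g))\leq H(\mu)<\infty.
$$
In cases (2) and (3), the hypothesis gives $\sum_{j\geq1}p(j)\log j<\infty$, which is classically known to imply finite entropy \cite{De}. Indeed, for $j\geq1$ with $p(j)>0$, the inequality $\log s\leq s$ at $s=1/(j^2p(j))$ reads
$$
-p(j)\log p(j)\leq2p(j)\log j+j^{-2},
$$
and the right-hand side is summable.
\end{proof}

\subsection{A remark on the moment condition}
Finite entropy was used only to count candidates, in Lemma \ref{L:count}. In cases (2) and (3) one can avoid entropy altogether, and weaken the hypothesis to
\begin{equation}\label{E:weak}
\lim_{s\to\infty}s\cdot\mu\{g\ :\ N(g)>\exp(s)\}=0.
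\end{equation}
Under \eqref{E:weak}, a union bound shows that $N(g_i)\leq\exp(\eps n/2)$ for all $i\leq2n$, with probability tending to $1$. By \eqref{E:add}, the conclusion of Lemma \ref{L:count} then holds with $J_n$ the set of integers between $0$ and $2n(\exp(\eps n/2)+|w|)$. The proof of Theorem \ref{T:main} goes through unchanged, so $(\p\s,\la)$ is also the Poisson boundary whenever \eqref{E:weak} holds for some word $w$.

\end{document}
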